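\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sigmaEss}{\sigma_{\mathrm{ess}}}
\newcommand{\sigmaAC}{\sigma_{\mathrm{ac}}}
\newcommand{\sigmaS}{\sigma_{\mathrm{sing}}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
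\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof in the Jordan block case]
{Jacobi matrices with periodically modulated parameters in the Jordan block case: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Swiderski and Trojan determined the absolutely continuous and the essential spectrum of Jacobi matrices with tempered
$N$-periodically modulated parameters whose $N$-step transfer matrices tend to a non-trivial Jordan block. We give a short
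proof of their theorem under the same hypotheses. It needs no subordinacy theory, no theorem of Levinson type and no
asymptotics of the Christoffel--Darboux kernel. Their three asymptotic theorems follow as corollaries. So does a formula for
the spectral density in terms of Tur\'an determinants, which answers a question they raised.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:1}

Let $(a_n : n \in \NN_0)$ be a positive sequence and $(b_n : n \in \NN_0)$ a real one. The \emph{Jacobi matrix} $A$ with
these parameters is the closure in $\ell^2(\NN_0)$ of the operator given on finitely supported sequences by
\[
	(Au)_0 = b_0 u_0 + a_0 u_1, \qquad (Au)_n = a_{n-1} u_{n-1} + b_n u_n + a_n u_{n+1}, \quad n \geq 1.
\]
When $A$ is self-adjoint, $\mu$ stands for its spectral measure at the vector $(1,0,0,\ldots)$. The sets $\sigmaAC(A)$ and
$\sigmaS(A)$ are the supports of the absolutely continuous and the singular part of $\mu$. With $a_{-1} = 1$, the
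\emph{transfer matrices} are
\[
	B_n(x) = \begin{pmatrix} 0 & 1 \\ -\frac{a_{n-1}}{a_n} & \frac{x-b_n}{a_n} \end{pmatrix}, \qquad n \geq 0.
\]
For $\eta$ in the unit circle $\sS^1 \subset \RR^2$, the \emph{generalized eigenvector} $(u_n(\eta,x) : n \in \NN_0)$ is
determined by
\[
	\vec{u}_n = \begin{pmatrix} u_{n-1} \\ u_n \end{pmatrix} = B_{n-1}(x) \cdots B_0(x) \eta, \qquad n \geq 1.
\]
The choice $\eta = e_2 = (0,1)^t$ gives the polynomials $p_n$, which are orthonormal with respect to $\mu$.

Fix a positive integer $N$ and two $N$-periodic sequences, $(\alpha_n : n \in \ZZ)$ positive and $(\beta_n : n \in \ZZ)$ real.
Put
\[
	\xi_n = \frac{\alpha_{n-1}}{\alpha_n} - \frac{a_{n-1}}{a_n}, \qquad
	\zeta_n = \frac{\beta_n}{\alpha_n} - \frac{b_n}{a_n}.
\]
The Jacobi parameters are \emph{$N$-periodically modulated} if $a_n \to \infty$, $\xi_n \to 0$ and $\zeta_n \to 0$. This class
goes back to Janas and Naboko \cite{JN}. It is studied by comparing the products
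\[
	X_n(x) = B_{n+N-1}(x) \cdots B_n(x) \quad\text{and}\quad \frakX_n = \frakB_{n+N-1} \cdots \frakB_n,
	\quad\text{where}\quad
	\frakB_n = \begin{pmatrix} 0 & 1 \\ -\frac{\alpha_{n-1}}{\alpha_n} & -\frac{\beta_n}{\alpha_n} \end{pmatrix}.
\]
For sufficiently regular parameters and self-adjoint $A$, the essential spectrum is $\RR$ if $|\tr \frakX_0| < 2$ and is empty if
$|\tr \frakX_0| > 2$; see \cite{JN, Discrete} and the survey in \cite[Section 1]{ST}. Our subject is the borderline
situation in which $\frakX_0$ is a \emph{non-trivial parabolic element}, that is,
\begin{equation} \label{eq:H0}
	\tr \frakX_0 = 2\varepsilon \quad\text{and}\quad \frakX_0 \neq \varepsilon \Id
	\qquad\text{for some } \varepsilon \in \{-1,1\}.
\end{equation}
It occurs for the Laguerre polynomials and for many generators of birth--death processes.

We adopt the hypotheses of \'Swiderski and Trojan \cite{ST}, who write $\frakX_n(0)$ for our $\frakX_n$. Let $\calD_1^N$ be the
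class of sequences with $\sum_n |x_{n+N} - x_n| < \infty$. Let $(\gamma_n)$ be a positive sequence such that
$\gamma_n \to \infty$,
\begin{equation} \label{eq:H1}
	\bigg( \sqrt{\gamma_n} \Big( \sqrt{\frac{\alpha_{n-1}}{\alpha_n}} - \sqrt{\frac{\gamma_{n-1}}{\gamma_n}} \Big) \bigg),\
	\bigg( \frac{1}{\sqrt{\gamma_n}} \bigg) \in \calD_1^N,
\end{equation}
and
\begin{equation} \label{eq:H2}
	\lim_{n \to \infty} \big( \sqrt{\gamma_{n+N}} - \sqrt{\gamma_n} \big) = 0.
\end{equation}
The Jacobi parameters are required to be \emph{$\gamma$-tempered}, which means that
\begin{equation} \label{eq:H3}
	(\sqrt{\gamma_n}\, \xi_n),\ (\sqrt{\gamma_n}\, \zeta_n),\ (\gamma_n / a_n) \in \calD_1^N,
\end{equation}
and to satisfy
\begin{equation} \label{eq:H4}
	(\chi_n) \in \calD_1^N, \qquad\text{where}\quad
	\chi_n = \gamma_n \big( 1 - \varepsilon [\frakX_n]_{11} \big) \xi_n - \gamma_n \varepsilon [\frakX_n]_{21} \zeta_n.
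\end{equation}
Here $[Y]_{ij}$ are the entries of a matrix $Y$. We also write $\discr Y = (\tr Y)^2 - 4 \det Y$.

The purpose of this article is to give a short proof of the main theorem of \cite{ST}.

\begin{maintheorem}[{\cite[Theorem A]{ST}}] \label{thm:A}
Let $(a_n)$ and $(b_n)$ be $N$-periodically modulated Jacobi parameters satisfying \eqref{eq:H0}--\eqref{eq:H4}. Then
\begin{equation} \label{eq:tau}
	\tau(x) = \frac{1}{4} \lim_{n \to \infty} \frac{\gamma_{n+N-1}}{\alpha_{n+N-1}} \discr X_n(x)
\end{equation}
exists for every $x \in \RR$, and $\tau$ is a polynomial of degree at most one. Put
$\Lambda_\pm = \{ x \in \RR : \pm\tau(x) > 0 \}$. If $\tau \not\equiv 0$ and $A$ is self-adjoint, then
\[
	\sigmaS(A) \cap \Lambda_- = \emptyset \qquad\text{and}\qquad \sigmaAC(A) = \sigmaEss(A) = \cl(\Lambda_-).
\]
\end{maintheorem}

In \cite{ST} this result rests on three further theorems. We do not use them, but they follow from our argument with little
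extra work. In all three we keep \eqref{eq:H0}--\eqref{eq:H4} and suppose that $\Lambda_- \neq \emptyset$. The first describes
the Christoffel--Darboux kernel on the diagonal.

\begin{maintheorem}[{\cite[Theorem B]{ST}}] \label{thm:B}
Put $\rho_n = \sum_{k=0}^n \sqrt{\alpha_k \gamma_k}/a_k$. The operator $A$ is self-adjoint exactly when $\rho_n \to \infty$. In
that case $\rho_n^{-1} \sum_{k=0}^n u_k(\eta,x)^2$ converges, locally uniformly on $\sS^1 \times \Lambda_-$, to a positive
continuous function.
\end{maintheorem}

The second gives the asymptotics of the generalized eigenvectors.

\begin{maintheorem}[{\cite[Theorem C]{ST}}] \label{thm:C}
Let $0 \leq i < N$ and let $K \subset \Lambda_-$ be a compact interval. There are $j_0 \geq 1$, explicit continuous functions
$\theta_{k;i} : K \to \RR$ and a continuous function $\varphi_i : \sS^1 \times K \to \CC$ such that, uniformly on
$\sS^1 \times K$,
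\[
	\sqrt{\frac{a_{jN+i-1}}{\sqrt{\gamma_{jN+i-1}}}}\, u_{jN+i}
	= |\varphi_i| \sin \Big( \sum_{k=j_0}^{j-1} \theta_{k;i} + \arg \varphi_i \Big) + o(1), \qquad j \to \infty.
\]
The function $\varphi_i$ vanishes identically if $[\frakX_i]_{21} = 0$, and has no zeros otherwise.
\end{maintheorem}

The third concerns the \emph{$N$-shifted Tur\'an determinants} $\scrD_n = u_n u_{n+N-1} - u_{n-1} u_{n+N}$.

\begin{maintheorem} \label{thm:D}
The limit
\[
	S(\eta,x) = \lim_{n \to \infty} a_{n+N-1} \sqrt{\frac{\gamma_{n+N-1}}{\alpha_{n+N-1}}}\, |\scrD_n(\eta,x)|
\]
exists locally uniformly on $\sS^1 \times \Lambda_-$, and $S$ is positive and continuous. If $A$ is self-adjoint, then the density
of $\mu$ is
\begin{equation} \label{eq:density}
	\mu'(x) = \frac{\sqrt{-\tau(x)}}{\pi S(e_2,x)}, \qquad x \in \Lambda_-.
\end{equation}
\end{maintheorem}

The first assertion contains \cite[Theorem D]{ST}, where the limit is taken along residue classes modulo $N$ and the
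normalization differs by a factor with a positive limit on each class. Whether the limit is related to $\mu'$ is posed there as
an open problem. Formula \eqref{eq:density} solves it, and we are not aware of an earlier solution.

Let us compare our proof with the earlier work. The only other proof of Theorem~\ref{thm:A} known to us is the original one,
in \cite[Sections 3--9]{ST}. It begins with a change of variables of Harris--Lutz type \cite{HL}, depending on $x$, which refines
the one in \cite{jordan}. On $\Lambda_+$ it applies a uniform Levinson theorem from \cite{Discrete} and a discreteness criterion
of Silva. On $\Lambda_-$ it passes through the Tur\'an determinants, the asymptotics of generalized eigenvectors and the
Christoffel--Darboux kernel, and then invokes subordinacy theory \cite{KP}. Formulas for the density were obtained under more
restrictive hypotheses in \cite{jordan}, and for $N = 1$ and power-like parameters by Naboko and Simonov \cite{NS}; see also
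Yafaev \cite{Yafaev}. Continuity of $\mu'$ under additional hypotheses was announced in \cite{ST} as a consequence of the study
of zeros in \cite{Zeros}.

From \cite{jordan, ST} we keep the idea of transforming $X_n$ into $\Id + h_n R_n$ with $h_n \to 0$ and $(R_n)$ of bounded
variation. We do this one step at a time, by a Floquet transformation followed by the classical shearing transformation
\cite{Wasow}. Then a single matrix entry has to be computed, and \eqref{eq:H4} is exactly what controls it. Our change of
variables produces matrices of determinant one and \emph{does not depend on $x$}. The first property makes the limit $\calR$ of
$(R_n)$ traceless. On $\Lambda_+$ the form $\langle \calR v, v \rangle$ is therefore a Lyapunov function, as in the theory of
dichotomies \cite{Coppel}, and a telescoping sum excludes essential spectrum. The second property allows us to put the change of
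variables into a formula of Carmona type \cite{Carmona, Simon, Lubinsky} and to read off $\mu$ on $\Lambda_-$. The convergence
needed there comes from the usual bounded variation argument, cf.\ \cite{MNT}. Apart from these ideas, which are carried out in
full below, we use only textbook facts.

The plan is as follows. Section~\ref{sec:2} collects the preliminaries and Section~\ref{sec:3} constructs the change of
variables. Section~\ref{sec:4} deals with $\Lambda_+$. Sections~\ref{sec:5} and~\ref{sec:6} deal with $\Lambda_-$ and complete the
proof of Theorem~\ref{thm:A}. Theorems~\ref{thm:B}--\ref{thm:D} are deduced in Section~\ref{sec:7}.

\subsection*{Notation}
Conditions \eqref{eq:H0}--\eqref{eq:H4} are assumed throughout. The standard basis of $\RR^2$ is $e_1, e_2$, vectors carry the
Euclidean norm and matrices the operator norm, and $\ui$ is the imaginary unit. We write $f \lesssim g$ if $f \leq cg$ with $c$
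independent of $n$, and $f \asymp g$ if $f \lesssim g \lesssim f$. These estimates, as well as the symbols $\calO$ and $o$, are
uniform in $\eta \in \sS^1$ and in $x$ from the compact set under consideration.

\section{Preliminaries} \label{sec:2}

\subsection{Stolz class}
For a compact $K \subset \RR$, let $\calD_1^N(K)$ consist of the sequences of continuous scalar- or matrix-valued functions on $K$
with $\sum_n \sup_K \|f_{n+N} - f_n\| < \infty$. Such a sequence is bounded and converges uniformly along each residue class
modulo $N$. The class contains the $N$-periodic sequences and is closed under sums, products and shifts of the index. It is also
closed under composition with a smooth function, provided the values stay in a compact subset of its domain.

Set
\[
	h_n = \sqrt{\frac{\alpha_n}{\gamma_n}}, \qquad d_n = \frac{1}{h_{n+1}} - \frac{1}{h_n}.
\]
Then $h_n \to 0$. The first sequence in \eqref{eq:H1} equals $\sqrt{\alpha_{n-1}}\, d_{n-1}$, so \eqref{eq:H1} says that
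$(d_n), (h_n) \in \calD_1^N$. Moreover,
\begin{equation} \label{eq:h}
	\frac{h_n}{h_{n+1}} = 1 + h_n d_n, \qquad \frac{h_{n+N}}{h_n} = 1 + o(h_n),
\end{equation}
the second relation being a consequence of \eqref{eq:H2}. In particular, $(h_{n+1}/h_n)$ belongs to $\calD_1^N$ and tends to $1$.

Call a sequence of scalars or matrices \emph{slow} if it has the form $\Id + h_n r_n$ with $(r_n) \in \calD_1^N(K)$. By the above,
products and shifts of slow sequences are slow. So is any real power of a positive slow sequence, because
$(1+t)^s = 1 + t g(t)$ with $g$ smooth on $(-1,\infty)$.

\subsection{Periodic Jacobi parameters}
Let $J = \Id + e_1 e_2^t$. Since $\det \frakX_0 = 1$, condition \eqref{eq:H0} gives a real invertible matrix $P_0$ with
$\frakX_0 P_0 = \varepsilon P_0 J^N$. We scale it so that $\det P_0 = \omega / \alpha_{-1}$ with $\omega \in \{-1,1\}$, and define
\begin{equation} \label{eq:P}
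	P_{n+1} = \frakB_n P_n J^{-1}, \qquad n \geq 0.
\end{equation}
Then $P_N = \varepsilon P_0$, and hence for all $n \geq 0$,
\[
	P_{n+N} = \varepsilon P_n, \qquad \varepsilon \frakX_n = P_n J^N P_n^{-1}, \qquad \det P_n = \frac{\omega}{\alpha_{n-1}}.
\]
As $P_{n+1} e_1 = \frakB_n P_n e_1$, there is a non-zero real sequence $(q_n)$, with $q_{n+N} = \varepsilon q_n$, such that
\begin{equation} \label{eq:q}
	P_n e_1 = (q_{n-1}, q_n)^t, \qquad e_2^t P_n^{-1} = \omega \alpha_{n-1} (-q_n, q_{n-1}).
\end{equation}
The first column of the identity $\Id - \varepsilon \frakX_n = -N P_n e_1 e_2^t P_n^{-1}$ now reads
\begin{equation} \label{eq:col}
	1 - \varepsilon [\frakX_n]_{11} = N \omega \alpha_{n-1} q_{n-1} q_n, \qquad
	-\varepsilon [\frakX_n]_{21} = N \omega \alpha_{n-1} q_n^2.
\end{equation}

\subsection{Approximation of the measure $\mu$}
For a complex row vector $m = (s,s')$ put $\Delta(m) = |\Im (s \overline{s'})|$. Note that
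\begin{equation} \label{eq:Delta}
	\Delta(mM) = |\det M| \, \Delta(m) \qquad\text{for every real $2 \times 2$ matrix $M$.}
\end{equation}
The next lemma is a known analogue of Carmona's formula \cite{Carmona}. Simon \cite[Theorem 2.1]{Simon} proved it for one choice
of $m_n$, and Lubinsky \cite{Lubinsky} proved the moment identity with a free complex parameter. We include a proof for
completeness.

\begin{lemma} \label{lem:1}
Suppose that $A$ is self-adjoint. Let $(m_n)$ be complex row vectors, independent of $x$, with $\Delta(m_n) > 0$, and let
$\vec{p}_n = (p_{n-1}, p_n)^t$. Then the measures
\[
	\mu_n(\mathrm{d} x) = \frac{\Delta(m_n)}{\pi a_{n-1}} \frac{\mathrm{d} x}{|m_n \vec{p}_n(x)|^2}
\]
converge weakly to $\mu$.
\end{lemma}

\begin{proof}
Conjugating $m_n$ or multiplying it by a non-zero scalar does not change $\mu_n$, so we may take $m_n = (s,1)$ with $\Im s > 0$.
Let $Q = s p_{n-1} + p_n$. The polynomials $p_{n-1}$ and $p_n$ are coprime. Hence at a zero of $Q$ we have
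$\Im (p_n \overline{p_{n-1}}) = -|p_{n-1}|^2 \Im s < 0$. By the Christoffel--Darboux identity
\[
	a_{n-1} \Im \big( p_n(z) \overline{p_{n-1}(z)} \big) = \Im z \sum_{k<n} |p_k(z)|^2,
\]
all zeros of $Q$ lie in the open lower half-plane.

Any real polynomial $W$ of degree at most $2n-2$ equals $U p_n + V p_{n-1}$ for real polynomials $U, V$ with $\deg U \leq n-2$ and
$\deg V \leq n-1$. Let $t = \lim_{z \to \infty} V(z)/p_{n-1}(z)$. By orthonormality, $\int W \ud\mu = t$. The function
$f = (sU - V)/Q$ is holomorphic on the closed upper half-plane, and
\[
	\Im f(x) = \Im s \, \frac{W(x)}{|Q(x)|^2} \quad (x \in \RR), \qquad
	f(z) = -\frac{a_{n-1} t}{z} + \calO(|z|^{-2}) \quad (z \to \infty).
\]
Cauchy's theorem for large half-discs gives $\int_\RR \Im f(x) \ud x = \pi a_{n-1} t$, that is, $\int W \ud\mu_n = t$.

Thus $\mu_n$ and $\mu$ have the same moments up to order $2n-2$. It follows that $(\mu_n)$ is tight and that each power of $x$ is
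uniformly integrable for large $n$. Every weak limit point of $(\mu_n)$ therefore has the moments of $\mu$. Since $A$ is
self-adjoint, $\mu$ is the only such measure \cite[Theorem 6.10]{Schmudgen}.
\end{proof}

\section{The shifted conjugation} \label{sec:3}

For $n \geq 1$ define
\begin{equation} \label{eq:Z}
	Z_n = \sqrt{w_n}\, P_n H_n, \qquad\text{where}\quad
	H_n = \begin{pmatrix} 1 & 0 \\ 0 & h_n \end{pmatrix}, \quad w_n = \frac{\alpha_{n-1}}{a_{n-1} h_n}.
\end{equation}
These matrices are real and independent of $x$. Boundedness of $(\gamma_n/a_n)$ means that $1/a_n \lesssim h_n^2$, so
\begin{equation} \label{eq:Zprop}
	\det Z_n = \frac{\omega}{a_{n-1}}, \qquad \frac{1}{a_{n-1}} \|Z_n^{-1}\| = \|Z_n\| \lesssim \sqrt{h_n}.
\end{equation}
In particular, the matrices
\[
	G_n = Z_{n+1}^{-1} B_n Z_n \qquad\text{and}\qquad Y_n = Z_{n+N}^{-1} X_n Z_n = G_{n+N-1} \cdots G_n
\]
have determinant one.

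\begin{theorem} \label{thm:1}
Write $Y_n = \Id + h_n R_n$. For every compact $K \subset \RR$, the sequence $(R_n)$ belongs to $\calD_1^N(K)$ and converges
uniformly on $K$ to a matrix $\calR(x)$ with $\tr \calR = 0$ and $[\calR]_{12} = N$. The entry $[\calR]_{21}$ is an affine function
of $x$, and the other entries are constant.
\end{theorem}

\begin{proof}
We have $B_n = \frakB_n + e_2 (\xi_n,\ \zeta_n + x/a_n)$. Hence, by \eqref{eq:P},
\[
	P_{n+1}^{-1} B_n P_n = J + E_n, \qquad\text{where}\quad E_n = P_{n+1}^{-1} e_2 \Big( \xi_n,\ \zeta_n + \frac{x}{a_n} \Big) P_n.
\]
The entries of $E_n$ are linear combinations of $\xi_n$, $\zeta_n$ and $x/a_n$ with $N$-periodic coefficients, so
$(E_n/h_n) \in \calD_1^N(K)$ by \eqref{eq:H1} and \eqref{eq:H3}. One entry is smaller. By \eqref{eq:q} and \eqref{eq:col},
\begin{equation} \label{eq:E21}
	\frac{[E_n]_{21}}{h_n^2}
	= \omega \gamma_n q_n \Big( \xi_n q_{n-1} + \zeta_n q_n + \frac{x}{a_n} q_n \Big)
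	= \frac{\chi_n}{N \alpha_{n-1}} + \omega q_n^2 \frac{\gamma_n}{a_n} x,
\end{equation}
and this sequence belongs to $\calD_1^N(K)$ by \eqref{eq:H3} and \eqref{eq:H4}. Inserting $H_n H_n^{-1}$ into
$G_n = \sqrt{w_n/w_{n+1}}\, H_{n+1}^{-1} (J + E_n) H_n$, we get
\begin{equation} \label{eq:G}
	G_n = \sqrt{\frac{w_n}{w_{n+1}}}
	\begin{pmatrix} 1 & 0 \\ 0 & 1 + h_n d_n \end{pmatrix}
	\left\{ \Id + h_n
	\begin{pmatrix} {[E_n]_{11}}/h_n & 1 + [E_n]_{12} \\ {[E_n]_{21}}/h_n^2 & [E_n]_{22}/h_n \end{pmatrix}
	\right\}.
\end{equation}
The last two factors are slow. So is the first, since
\begin{equation} \label{eq:w}
	\frac{w_{n+1}}{w_n} = \Big( 1 - \frac{\alpha_n}{\alpha_{n-1}} \xi_n \Big) (1 + h_n d_n).
\end{equation}
Therefore $G_n = \Id + h_n r_n$ is slow, and so is $Y_n$. This means that $(R_n) \in \calD_1^N(K)$.

Multiplying out gives $R_n = r_n + \cdots + r_{n+N-1} + o(1)$. Each residue class occurs once in this sum, so the whole sequence
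$(R_n)$ converges uniformly on $K$ to
\[
	\calR = \sum_{i=0}^{N-1} \lim_{j \to \infty} r_{jN+i}.
\]
By \eqref{eq:G}, $[r_n]_{12} \to 1$, whence $[\calR]_{12} = N$. The matrix $E_n$ is affine in $x$, and the coefficient of $x$ is
$\calO(h_n^2)$. Thus \eqref{eq:G} also shows that $\calR$ is affine in $x$ and that $x$ survives only in the entry $(2,1)$.
Finally, $\det Y_n = 1$ reads $\tr R_n = -h_n \det R_n$, so $\tr \calR = 0$.
\end{proof}

\begin{corollary} \label{cor:1}
The limit \eqref{eq:tau} exists and equals $-\det \calR(x)$. It is a polynomial of degree at most one, and
\begin{equation} \label{eq:CH}
	\calR(x)^2 = \tau(x) \Id.
\end{equation}
\end{corollary}

\begin{proof}
We have $Z_n^{-1} Z_{n+N} = \varepsilon s_n \diag(1, h_{n+N}/h_n)$, where $s_n = \sqrt{w_{n+N}/w_n} \to 1$. By \eqref{eq:h} and
Theorem~\ref{thm:1},
\begin{equation} \label{eq:conj}
	Z_n^{-1} X_n Z_n = Z_n^{-1} Z_{n+N} Y_n = \varepsilon s_n \big( \Id + h_n (\calR + o(1)) \big).
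\end{equation}
The discriminant is homogeneous of degree two, and it is unchanged by conjugation and by adding multiples of $\Id$. Hence
$h_n^{-2} \discr X_n \to \discr \calR = -4 \det \calR$. As $h_{n+N-1}/h_n \to 1$, the first claim follows. The others follow from
the form of $\calR$ and the Cayley--Hamilton theorem.
\end{proof}

\begin{remark}
For us $\tau$ is always the limit \eqref{eq:tau}, as in the statement of \cite[Theorem A]{ST}. We do not use the closed
expression for $\tau$ in Section 2 of the arXiv version of \cite{ST}, which can differ from this limit when some
$[\frakX_i]_{21}$ vanishes. For instance, take $N = 2$, $\alpha_n \equiv 1$, $(\beta_0,\beta_1) = (1,0)$, $\gamma_n = n+2$,
$a_n = \gamma_n + (-1)^n \sqrt{\gamma_n}$ and $b_n = \beta_n a_n$. Then $\chi_n \equiv 0$, and
$\discr X_n(0) = (\xi_n - \xi_{n+1})^2$ for even $n$. Thus $\tau(0) = 4$, whereas that expression vanishes at $0$.
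\end{remark}

\section{Essential spectrum} \label{sec:4}

In this section we treat $\Lambda_+$, one point at a time. Of the sequence $(R_n)$ we need only its convergence.

\begin{theorem} \label{thm:2}
If $A$ is self-adjoint, then $\sigmaEss(A) \cap \Lambda_+ = \emptyset$.
\end{theorem}

\begin{proof}
Fix $x \in \Lambda_+$ and let $L(v) = \langle \calR v, v \rangle$ for $v \in \RR^2$. By Theorem~\ref{thm:1} and \eqref{eq:CH},
there is $M \geq 1$ such that for all $n \geq M$ and all $v$,
\begin{equation} \label{eq:L}
	L(Y_n v) - L(v) = h_n \big( \tau \|v\|^2 + \|\calR v\|^2 + o(1) \|v\|^2 \big) \geq \frac{\tau}{2} h_n \|v\|^2.
\end{equation}
Let $u$ be any real finitely supported sequence; the constants below do not depend on it. Put $f = (A-x)u$,
$\vec{u}_n = (u_{n-1},u_n)^t$ and $v_n = Z_n^{-1} \vec{u}_n$. Then $v_{n+1} = G_n v_n + a_n^{-1} f_n Z_{n+1}^{-1} e_2$. Iterating
$N$ times and using \eqref{eq:Zprop}, we obtain
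\[
	v_{n+N} = Y_n v_n + \sqrt{h_n}\, g_n, \qquad\text{where}\quad \|g_n\| \lesssim |f_n| + \cdots + |f_{n+N-1}|.
\]
Together with \eqref{eq:L}, this gives for $n \geq M$
\[
	L(v_{n+N}) - L(v_n)
	\geq \frac{\tau}{2} h_n \|v_n\|^2 - c \sqrt{h_n}\, \|v_n\| \|g_n\| - c \|g_n\|^2
	\geq \frac{\tau}{4} h_n \|v_n\|^2 - c' \|g_n\|^2.
\]
We sum over $n \geq M$. The left-hand side telescopes to $-L(v_M) - \cdots - L(v_{M+N-1})$. Since
$|u_n|^2 \lesssim h_n \|v_n\|^2$ by \eqref{eq:Zprop}, we arrive at
\begin{equation} \label{eq:apriori}
	\|u\|_{\ell^2}^2 \lesssim \|(A-x)u\|_{\ell^2}^2 + \sum_{n < M+N} |u_n|^2.
\end{equation}
This extends to complex $u$ by taking real and imaginary parts, and then to the domain of $A$ by closure.

If $x$ belonged to $\sigmaEss(A)$, Weyl's criterion would give unit vectors $u^{(k)}$ in the domain of $A$, tending weakly to
zero, with $\|(A-x)u^{(k)}\|_{\ell^2} \to 0$. This contradicts \eqref{eq:apriori}.
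\end{proof}

\section{Uniform diagonalization} \label{sec:5}

We turn to $\Lambda_-$, where one left eigenvector of $R_n$ is all we need. For $x \in \Lambda_-$ let
$\kappa(x) = \sqrt{-\tau(x)}$ and define the row vector
\[
	\psi(x) = \frac{1}{\kappa} e_1^t (\calR + \ui\kappa \Id) = \Big( \frac{[\calR]_{11}}{\kappa} + \ui,\ \frac{N}{\kappa} \Big).
\]
It is continuous in $x$, and $v \mapsto \psi v$ is a real-linear isomorphism of $\RR^2$ onto $\CC$. By its definition and
\eqref{eq:CH},
\begin{equation} \label{eq:psi}
	\Im \psi = e_1^t, \qquad \Delta(\psi) = \frac{N}{\kappa}, \qquad \psi \calR = \ui\kappa \psi.
\end{equation}
From now on $v_n(\eta,x) = Z_n^{-1} \vec{u}_n(\eta,x)$. These vectors are real and non-zero, and they satisfy $v_{n+1} = G_n v_n$
and $v_{n+N} = Y_n v_n$.

\begin{proposition} \label{prop:1}
Let $K \subset \Lambda_-$ be compact. There are $j_0 \geq 1$ and continuous functions
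$F_i : \sS^1 \times K \to \CC \setminus \{0\}$, $0 \leq i < N$, such that, as $j \to \infty$,
\begin{equation} \label{eq:F}
	\psi v_{jN+i} = F_i \exp \Big( \ui \sum_{k=j_0}^{j-1} \theta_{kN+i} \Big) + o(1),
	\qquad\text{where}\quad \theta_n = \arccos \big( \tfrac{1}{2} \tr Y_n \big).
\end{equation}
Moreover, $\|v_n\| \lesssim 1$, and $|\psi v_n|$ converges uniformly on $\sS^1 \times K$ to a positive continuous function $F$.
\end{proposition}

\begin{proof}
For $j_0$ large, the matrices $R_n(x)$ with $n \geq j_0 N$ and $x \in K$ lie in a compact set of real matrices with negative
discriminant. Let $\lambda_n$ be the eigenvalue of $R_n$ in the upper half-plane, and let
\[
	\psi_n = \frac{1}{\Im \lambda_n} e_1^t \big( R_n - \overline{\lambda_n} \Id \big).
\]
This is a smooth function of $R_n$, so $(\psi_n) \in \calD_1^N(K)$ and $\psi_n \to \psi$ uniformly on $K$. After increasing $j_0$,
we therefore have $|\psi_n v| \asymp \|v\|$ for $v \in \RR^2$. The Cayley--Hamilton theorem gives
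$\psi_n R_n = \lambda_n \psi_n$. As $|1 + h_n \lambda_n|^2 = \det Y_n = 1$, it follows that
$\psi_n Y_n = \ue^{\ui\theta_n} \psi_n$. Hence $z_n = \psi_n v_n$ satisfies
\[
	\bigg| \frac{z_{n+N}}{\ue^{\ui\theta_n} z_n} - 1 \bigg|
	= \frac{|(\psi_{n+N} - \psi_n) Y_n v_n|}{|\psi_n v_n|}
	\lesssim \sup_K \|\psi_{n+N} - \psi_n\|.
\]
The right-hand side is summable, and the quotients on the left are continuous and non-zero. Their product over $n = kN+i$,
$k \geq j_0$, thus converges uniformly to a continuous function without zeros. In other words,
$z_{jN+i} \exp(-\ui \sum_{k=j_0}^{j-1} \theta_{kN+i})$ converges uniformly to such a function $F_i$.

Consequently $\|v_n\| \lesssim 1$ and $\psi v_n = z_n + o(1)$, which proves \eqref{eq:F}. Finally, $G_n \to \Id$ implies
$v_{n+1} - v_n = o(1)$, so $F = |F_i|$ does not depend on $i$.
\end{proof}

Being the limit of $|\psi v_n|$, the function $F$ is well defined on all of $\sS^1 \times \Lambda_-$.

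\section{Absolutely continuous spectrum} \label{sec:6}

In this section we identify $\mu$ on $\Lambda_-$. The vectors in Lemma~\ref{lem:1} must not depend on $x$, so we freeze $\psi$ at
the point where the density is to be computed.

\begin{theorem} \label{thm:3}
If $A$ is self-adjoint, then $\mu$ is absolutely continuous on $\Lambda_-$, with the positive continuous density
\[
	g(x) = \frac{N}{\pi \kappa(x) F(e_2,x)^2}.
\]
\end{theorem}

\begin{proof}
Fix $y \in \Lambda_-$ and take $m_n = \psi(y) Z_n^{-1}$. By \eqref{eq:Delta}, \eqref{eq:Zprop} and \eqref{eq:psi}, we have
$\Delta(m_n) = a_{n-1} N / \kappa(y)$. So Lemma~\ref{lem:1} says that the measures with densities
\[
	g_n(x) = \frac{N}{\pi \kappa(y)\, |\psi(y) v_n(e_2,x)|^2}
\]
converge weakly to $\mu$. By Proposition~\ref{prop:1}, for $x$ in a compact neighborhood of $y$,
\[
	|\psi(y) v_n(e_2,x)| = F(e_2,x) + \calO \big( \|\psi(x) - \psi(y)\| \big) + o(1).
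\]
Hence for each $\delta > 0$ there is an open interval $I \ni y$ on which $|g_n - g(y)| \leq \delta$ for all large $n$. Testing
the weak convergence on non-negative continuous functions with compact support in $I$, we obtain
\[
	(g(y) - \delta) \ud x \leq \mu(\mathrm{d} x) \leq (g(y) + \delta) \ud x \qquad\text{on } I.
\]
Thus $\mu$ is absolutely continuous near $y$, and its distribution function has derivative $g(y)$ at $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The statements about $\tau$ are in Corollary~\ref{cor:1}. The set $\Lambda_-$ is open, so Theorem~\ref{thm:3} gives
$\sigmaS(A) \cap \Lambda_- = \emptyset$. Theorems~\ref{thm:3} and~\ref{thm:2} give
\[
	\cl(\Lambda_-) \subset \sigmaAC(A) \subset \sigmaEss(A) \subset \RR \setminus \Lambda_+.
\]
The two outer sets coincide, because $\tau$ is a non-zero polynomial of degree at most one.
\end{proof}

\section{Asymptotic formulas} \label{sec:7}

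It remains to deduce Theorems~\ref{thm:B}--\ref{thm:D} from Proposition~\ref{prop:1}. Throughout this section $x$ ranges over a
compact set $K \subset \Lambda_-$.

\subsection{Generalized shifted Tur\'an determinants}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
For $v, v' \in \RR^2$ we have $\Im (\psi v' \cdot \overline{\psi v}) = \frac{N}{\kappa} \det(v',v)$. Taking $v' = \calR v$ and using
\eqref{eq:psi}, we find that $\det(\calR v, v) = \kappa^2 |\psi v|^2 / N$. Hence, by \eqref{eq:Zprop}, \eqref{eq:conj} and
Proposition~\ref{prop:1},
\[
	\scrD_n = \det (X_n \vec{u}_n, \vec{u}_n) = \det Z_n \cdot \det \big( Z_n^{-1} X_n Z_n v_n, v_n \big)
	= \frac{\varepsilon \omega h_n}{a_{n-1}} \Big( \frac{\kappa^2 F^2}{N} + o(1) \Big).
\]
As $a_{n+N-1}/a_{n-1} \to 1$ and $h_{n+N-1}/h_n \to 1$, the limit exists and $S = \kappa^2 F^2 / N$. Now \eqref{eq:density} is a
restatement of Theorem~\ref{thm:3}.
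\end{proof}

\subsection{Generalized eigenvectors}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $t_n = \sqrt{\alpha_n \gamma_n}/a_n = w_{n+1} h_{n+1}/h_n$. By \eqref{eq:h} and \eqref{eq:w}, both $t_n/w_n$ and $t_{n+1}/t_n$
tend to $1$. In view of \eqref{eq:q} and \eqref{eq:psi}, the second coordinate of $\vec{u}_n = Z_n v_n$ is
\begin{equation} \label{eq:u}
	u_n = \sqrt{w_n} \big( q_n \Im (\psi v_n) + \calO(h_n) \big).
\end{equation}
Dividing by $\sqrt{t_{n-1}}$, we get for $n = jN+i$
\[
	\sqrt{\frac{a_{n-1}}{\sqrt{\gamma_{n-1}}}}\, u_n = \alpha_{i-1}^{1/4} \varepsilon^j q_i \Im (\psi v_n) + o(1).
\]
By \eqref{eq:F}, this is the required formula with
\[
	\varphi_i = \varepsilon^{j_0} \alpha_{i-1}^{1/4} q_i F_i, \qquad
	\theta_{k;i} = \theta_{kN+i} + \frac{\pi}{2} (1 - \varepsilon).
\]
The function $F_i$ has no zeros, and by \eqref{eq:col} we have $q_i = 0$ exactly when $[\frakX_i]_{21} = 0$.
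\end{proof}

\subsection{Christoffel--Darboux kernel and self-adjointness}
We use the classical criterion \cite[Theorem 6.16]{Schmudgen}: for any given real $x$, the operator $A$ fails to be self-adjoint
if and only if all generalized eigenvectors at $x$ are square-summable.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $y_n = \psi v_n$ and recall that $\rho_n = t_0 + \cdots + t_n$. By \eqref{eq:u} and Proposition~\ref{prop:1},
\begin{equation} \label{eq:u2}
	2 u_n^2 = t_n q_n^2 F^2 - \Re \big( t_n q_n^2 y_n^2 \big) + o(t_n).
\end{equation}
If $(\rho_n)$ is bounded, then every generalized eigenvector at a point of $\Lambda_-$ is square-summable, so $A$ is not
self-adjoint.

Suppose that $\rho_n \to \infty$. Theorem~\ref{thm:1} and \eqref{eq:psi} give $y_{n+N} = (1 + \ui\kappa h_n) y_n + o(h_n)$. We square
this and multiply by $q_n^2 \gamma_n/a_n = q_n^2 t_n/h_n$, obtaining
\[
	2\ui\kappa\, t_n q_n^2 y_n^2 = q_n^2 \frac{\gamma_n}{a_n} \big( y_{n+N}^2 - y_n^2 \big) + o(t_n).
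\]
Since $(q_n^2 \gamma_n/a_n) \in \calD_1^N$, summation by parts shows that the first term on the right has uniformly bounded
partial sums. Therefore $\sum_{k=1}^n t_k q_k^2 y_k^2 = o(\rho_n)$.

Let $\bar{q} > 0$ be the mean of the $N$-periodic sequence $(q_n^2)$. The partial sums of $(q_n^2 - \bar{q})$ are bounded and
$t_{n+1} - t_n = o(t_n)$, so another summation by parts gives
\[
	\Big| \sum_{k=0}^n t_k (q_k^2 - \bar{q}) \Big| \lesssim t_0 + \sum_{k=0}^{n-1} |t_{k+1} - t_k| = o(\rho_n).
\]
Summing \eqref{eq:u2}, we conclude that $\rho_n^{-1} \sum_{k=0}^n u_k^2 \to \bar{q} F^2/2$ uniformly on $\sS^1 \times K$. The limit is
positive and continuous. In particular $(u_n)$ is not square-summable, so $A$ is self-adjoint.
\end{proof}

\end{document}
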